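\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\LL{\mathbb{L}}
\def\ch{\mathcal{H}}
\def\IC{\mathrm{IC}}
\def\IH{\mathrm{IH}}
\def\Co{C^{\circ}}

\begin{document}

\title[The base of a cone]{The topology of a cone determines\\ the Euler characteristic of its base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two complex algebraic cones which are homeomorphic near their vertices have bases with the same Euler characteristic, whatever their singularities. Together with $b_0$ and $b_1$, it spans the linear combinations of Betti numbers with this property. We also prove new cases of Zariski's multiplicity conjecture for homogeneous polynomials.
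\end{abstract}

\maketitle

\section{Introduction}

This paper determines which linear combinations of the Betti numbers of a projective variety can be recovered from the homeomorphism type of an affine cone over it. By a \emph{cone} we mean $C=\mathrm{Spec}\,R$, where $R=\oplus_{k\geq 0}R_k$ is a reduced, finitely generated graded algebra with $R_0=\CC$. Its \emph{base} is $Y=\mathrm{Proj}\,R=\Co/\CC^*$, where $\Co=C\setminus\{0\}$. We allow $Y$ to be reducible and the weights to be arbitrary, and call $C$ \emph{standard} if $R_1$ generates $R$.

The problem has its origin in equisingularity theory. Zariski \cite{Za} asked whether the topological type of a hypersurface singularity determines its multiplicity (Question A) and the topology of its projectivized tangent cone (Question B). The second question was answered negatively in \cite{FdB}, and counterexamples to the first were announced in 2026 (see the introduction of \cite{Sa2}). This leaves the case of cones, which is also the case that governs Lipschitz geometry, since bi-Lipschitz equivalent germs have homeomorphic tangent cones \cite{Sa1}.

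A cone does not remember everything about its base. A standard cone which is a topological manifold is linear \cite{Pr}, and the degree of a curve is a topological invariant of the cone over it \cite{FFS}; but the degree of a surface is not \cite{BFSV}. For \emph{smooth} bases, Fernandes, Jelonek and Sampaio \cite[Thm.~2.4]{FJS} showed that all the Betti numbers are determined. This depends on the hard Lefschetz theorem, which fails for the cohomology of singular varieties, and to our knowledge the singular case has been open. We resolve it in two parts. The first is positive.

\begin{thm}\label{thmA}
Let $C,C'$ be cones with bases $Y,Y'$. If the germs $(C,0)$ and $(C',0)$ are homeomorphic, then $\chi(Y)=\chi(Y')$.
\end{thm}

The homeomorphism need not be ambient, semialgebraic or equivariant. The second part says that nothing more of this kind is true, apart from what the Gysin sequence gives for free.

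\begin{thm}\label{thmB}
Let $a_0,a_1,\ldots\in\QQ$. The number $\sum_k a_kb_k(Y)$ depends only on the homeomorphism type of $(C,0)$ if and only if it is a linear combination of $b_0(Y)$, $b_1(Y)$ and $\chi(Y)$. The same holds if only irreducible cones are considered.
\end{thm}

For arbitrary germs, in any codimension, we obtain the following answer to a metric form of Question B.

\begin{cor}\label{corLip}
The Euler characteristic of the projectivized tangent cone of a complex analytic germ is an invariant of its outer bi-Lipschitz type. So are its Betti numbers $b_0$ and $b_1$, but no $b_k$ with $k\geq 2$ is.
\end{cor}

We then turn to Question A. Given a reduced homogeneous polynomial $f$ with zero locus $Y\subset\PP^N$, let $\mu_f(y)$ be the reduced Euler characteristic of the Milnor fiber of $Y$ at $y$, extended by zero to $\PP^N$. There is a unique expression $\mu_f=\sum a_Z\mathbf{1}_Z$ with distinct irreducible closed subvarieties $Z\subset \mathrm{sing}(Y)$ and integers $a_Z\neq 0$. Call these $Z$ the \emph{Milnor strata} of $f$.

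\begin{thm}\label{thmC}
Let $f,g$ be reduced homogeneous polynomials such that the germs $(\CC^{N+1},V(f),0)$ and $(\CC^{N+1},V(g),0)$ are homeomorphic. Assume that $f$ is irreducible and that its Milnor strata of dimension $\geq 2$ are linear. Then $\deg f=\deg g$.
\end{thm}

\begin{rem}
The equality of degrees is well known when the Milnor fiber of $f$ at $0$ has nonzero Euler characteristic (cf. \cite{FJS2}). Sampaio \cite{Sa2} recently treated cones whose singular locus has affine dimension $\leq 2$, and deduced the bi-Lipschitz invariance of multiplicity in $\CC^4$. We follow him in using a formula of Parusi\'nski and Pragacz. Theorem \ref{thmC} allows singular loci of any dimension (Example \ref{exTS}), but we do not settle Question A for all homogeneous polynomials.
\end{rem}

\subsection*{Structure of the paper}
Section \ref{S2} explains why the cohomology of $\Co$ is not enough. In Section \ref{S3} we attach an additive Euler number to complexes on $\Co$, and compute it for simple perverse sheaves by means of the Decomposition Theorem and hard Lefschetz. The next three sections concern homeomorphic cones. In Section \ref{S4} we show that a homeomorphism matches up the simple constituents of the constant sheaves. Theorem \ref{thmA} follows in Section \ref{S5}, and Section \ref{S6} contains the examples needed for Theorem \ref{thmB} and Corollary \ref{corLip}. Theorem \ref{thmC} is proved in Section \ref{S7}.

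\section{Motivation: \emph{Why perverse sheaves?}}\label{S2}

Choose $m$ so that $\bar C:=C/\mu_m=\mathrm{Spec}(\oplus_k R_{mk})$ is standard. It has the same base as $C$, and $\bar C^{\circ}\to Y$ is the $\CC^*$-bundle of an ample class $h$ (up to sign). Since $\mu_m\subset\CC^*$ acts trivially on $H^*(\Co)$, we have a Gysin sequence with rational coefficients
\begin{equation}\label{gysin}
\cdots\to H^{k-2}(Y)\overset{h}{\to}H^k(Y)\to H^k(\Co)\to H^{k-1}(Y)\overset{h}{\to}H^{k+1}(Y)\to\cdots .
\end{equation}
If $Y$ is smooth of dimension $n$, hard Lefschetz gives $b_k(\Co)=b_k(Y)-b_{k-2}(Y)$ for $k\leq n$, and we recover all the $b_k(Y)$. If $Y$ is singular, the Betti numbers of $\Co$ do not even determine $\chi(Y)$.

\begin{example}
Let $E$ be an elliptic curve. Let $Y_1$ be the blow-up of $E\times\PP^1$ at a point, and let $Y_2$ be a projective cone over $E$ with two pairs of smooth points identified. Their Betti numbers are $(1,2,3,2,1)$ and $(1,2,1,2,1)$, so $\chi(Y_1)=1$ and $\chi(Y_2)=-1$. On $Y_2$ the map $h\colon H^1\to H^3$ is zero, because pullback to the normalization kills $H^1$ and is injective on $H^3$. By \eqref{gysin}, both punctured cones have Betti numbers $(1,2,2,2,2,1)$.
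\end{example}

One can read off $\chi(Y)$ from the weight filtration on $H_c^*(\Co)$, but weight filtrations are not topological invariants in general \cite{SS}. We shall instead break $\CC_{\Co}$ into its simple perverse constituents. Each of these satisfies hard Lefschetz, and their contributions to $\chi(Y)$ add up.

\section{Hard Lefschetz on a cone}\label{S3}

Sheaves have complex coefficients, and ``invariant'' refers to the action of $\CC^*$. A bounded complex on an invariant locally closed subvariety of $\Co$ is \emph{conical} if it is constructible for an invariant algebraic stratification. It is \emph{geometric} if the simple constituents of its perverse cohomology sheaves are of geometric origin in the sense of \cite[6.2.4]{BBD}. Both properties are preserved by mapping cones, by perverse subquotients, and by direct and inverse images under inclusions of invariant subvarieties. We use two results from \cite{BBD}.
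\begin{itemize}
\item (Decomposition Theorem, 6.2.5.) The direct image of a simple geometric perverse sheaf under a finite morphism is a direct sum of simple geometric perverse sheaves.
\item (Hard Lefschetz, 6.2.10.) If $Q$ is a simple geometric perverse sheaf on a projective variety $Y$ and $h$ is ample, then $h^r\colon H^{-r}(Y,Q)\to H^r(Y,Q)$ is an isomorphism for all $r\geq 0$.
\end{itemize}

Let $K$ be a conical complex on $\Co$. The orbit $O_y$ over $y\in Y$ is isomorphic to $\CC^*$, and each $\ch^i(K)|_{O_y}$ is a local system. Write $u_K^i(y)$ for the dimension of the generalized $1$-eigenspace of its monodromy, and set
\begin{equation}\label{defe}
u_K:=\sum_i(-1)^iu^i_K,\qquad e(K):=\int_Y u_K\,d\chi .
\end{equation}
If $C$ is standard, $u_K$ is locally constant along the images of the strata. In general, let $q\colon\Co\to\bar C^{\circ}$ be the quotient map. It restricts to a connected finite covering of each orbit, and inducing a representation from $k\ZZ$ to $\ZZ$ preserves the dimension of the generalized $1$-eigenspace. Hence
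\begin{equation}\label{push}
u_K=u_{q_*K}.
\end{equation}
So $u_K$ is always constructible and \eqref{defe} makes sense. Clearly $e$ is additive in distinguished triangles, and $e(\CC_{\Co})=\chi(Y)$.

\begin{prop}\label{propHL}
If $P$ is a simple, conical, geometric perverse sheaf on $\Co$, then
\begin{equation}\label{eqHL}
e(P)=\sum_{i\geq 1}(-1)^i\, i\,\dim H^{-i}(\Co,P).
\end{equation}
\end{prop}

\begin{proof}
Neither side changes when $P$ is replaced by $q_*P$, by \eqref{push}. Both sides are additive in direct sums. By the Decomposition Theorem we may therefore assume that $C$ is standard, so that $\pi\colon\Co\to Y$ is a Zariski locally trivial principal $\CC^*$-bundle.

Write $P=\IC(\LL)$, where $\LL$ is a simple local system on $\pi^{-1}(S)$ and $S\subset Y$ is smooth, connected and locally closed. The loop in a fiber is central in $\pi_1(\pi^{-1}(S))$, so it acts on $\LL$ by a scalar $\lambda$. Over an open subset of $Y$ where $\pi$ is trivial, $P$ is then the external product of an intersection complex with $\LL_{\lambda}[1]$, where $\LL_\lambda$ is the rank one local system on $\CC^*$ with monodromy $\lambda$. If $\lambda\neq 1$, this gives $u_P=0$ and $R\pi_*P=0$, and both sides of \eqref{eqHL} vanish.

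If $\lambda=1$, then $P=\pi^*Q[1]$ for a simple perverse sheaf $Q$ on $Y$. It is geometric, being a perverse cohomology sheaf of $R\pi_*P$. For $r\geq 0$, let $p_r$ be the dimension of the primitive part of $H^{-r}(Y,Q)$. The Lefschetz decomposition gives
\[
e(P)=-\chi(Y,Q)=-\sum_{r\geq 0}(-1)^r(r+1)\,p_r .
\]
In the Gysin sequence with coefficients in $Q$, the map $h\colon H^{-r-1}(Y,Q)\to H^{-r+1}(Y,Q)$ is injective for $r\geq 0$. Hence
\[
H^{-r-1}(\Co,P)=H^{-r}(\Co,\pi^*Q)\cong H^{-r}(Y,Q)/hH^{-r-2}(Y,Q)
\]
has dimension $p_r$. Putting $i=r+1$ yields \eqref{eqHL}.
\end{proof}

\begin{rem}\label{remIH}
For $P=\IC_{\Co}$ this is the classical description of the local intersection cohomology of a cone (cf. \cite{dCM}). Together with \cite{GM}, it shows that the intersection Betti numbers of an equidimensional $Y$ are topological invariants of $(C,0)$. The right side of \eqref{eqHL} is \emph{not} additive in triangles, which is why we have to pass to simple constituents.
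\end{rem}

\section{Homeomorphic cones (1): Matching constituents}\label{S4}

Fix a homeomorphism of germs $\phi\colon (C,0)\to(C',0)$. Invariant subsets $A\subset\Co$ and $A'\subset C'^{\circ}$ are \emph{matched} if $\phi$ identifies their germs at $0$. Conical complexes $K,K'$ on matched subvarieties are \emph{matched} if $K\cong\phi^*K'$ near $0$. The difficulty is that $\phi$ need not take subvarieties to subvarieties, not even the singular locus. We must therefore use only subsets which are defined topologically.

Embed $C$ equivariantly in a vector space with weights $w_i>0$, and let $B_\epsilon$ be the set $\{\sum|x_i|^{1/w_i}<\epsilon\}$. The $B_\epsilon$ form a neighborhood basis of $0$, and $\Co\cong(C\cap\partial B_1)\times\RR_{>0}$. This has three consequences.
\begin{itemize}
\item[(a)] Matched subvarieties have the same dimension, and matched complexes have matched supports.
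\item[(b)] For conical $K$, restriction gives $H^*(\Co,K)\cong H^*(\Co\cap B_\epsilon,K)$. Hence matched complexes on $\Co,C'^{\circ}$ have isomorphic hypercohomology.
\item[(c)] For an invariant subvariety $U$, the inclusion $U\cap B_\epsilon\subset U$ is a homotopy equivalence. So local systems on $U$ are the same as germs at $0$ of local systems on $U$. If $U,U'$ are matched, $\phi$ thus induces an equivalence between their abelian categories of local systems.
\end{itemize}

Let $F\subset\Co$ be a closed invariant subvariety of dimension $k$, and let $K$ be a conical complex. Define $F_K$ to be the set of points having an open neighborhood in $F$ which is a rational homology manifold of real dimension $2k$, and on which all $\ch^i(K|_F)$ are locally constant.

\begin{lem}\label{lemreg}
\textbf{\emph{(i)}} $F\setminus F_K$ is a closed invariant subvariety of dimension $<k$.

\textbf{\emph{(ii)}} If $(F,K)$ and $(F',K')$ are matched, so are $F_K$ and $F'_{K'}$.

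\textbf{\emph{(iii)}} For a local system $\LL$ on $F_K$, the complex $\LL[k]$ is perverse, and it is simple if $\LL$ is.
\end{lem}

\begin{proof}
Choose an invariant algebraic Whitney stratification of $F$, with connected strata, for which $K|_F$ is constructible. By topological local triviality along strata, the open set $F_K$ is a union of strata. It contains those of dimension $k$. This proves (i), and (ii) holds because the definition is local and topological.

For (iii), the dualizing complex of $F_K$ is $\CC[2k]$, so the dual of $\LL[k]$ is $\LL^{\vee}[k]$. Both satisfy the strict support condition. Hence $\LL[k]$ is the intermediate extension of its restriction to the smooth locus. Moreover a rational homology manifold is locally irreducible. So on each component, the fundamental group of the smooth locus surjects onto that of $F_K$, and this restriction is simple if $\LL$ is.
\end{proof}

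The next statement is a variant of the topological invariance of intersection complexes, and the proof is modeled on that of Goresky and MacPherson \cite{GM}.

\begin{lem}\label{lemIC}
Let $S\subset\Co$ be a closed invariant subvariety, $j\colon U\hookrightarrow S$ an invariant Zariski open subset, and $P$ a conical perverse sheaf on $U$. If $(S,U,P)$ and $(S',U',P')$ are matched, so are $j_{!*}P$ and $j'_{!*}P'$.
\end{lem}

\begin{proof}
We use induction on the dimension $k$ of $F=S\setminus U$, the case $F=\emptyset$ being trivial. The complexes $K=Rj_*P$ and $K'=Rj'_*P'$ are matched. By Lemma \ref{lemreg}, $U_1:=U\cup F_K$ is Zariski open in $S$ and matched with its analogue $U'_1$. Let $i\colon F_K\hookrightarrow U_1$ be the inclusion. By \cite[1.4.23]{BBD}, the intermediate extension $P_1$ of $P$ to $U_1$ sits in a triangle
\[
P_1\to K|_{U_1}\to i_*\,{}^p\tau_{\geq 0}\,i^*K\overset{+1}{\to}.
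\]
Since $i^*K$ has locally constant cohomology, Lemma \ref{lemreg}(iii) shows that ${}^p\tau_{\geq 0}\,i^*K$ is the ordinary truncation $\tau_{\geq -k}\,i^*K$. The same holds on $C'$, so $P_1$ and $P_1'$ are matched. Intermediate extension is transitive and $\dim(S\setminus U_1)<k$, so we conclude by induction.
\end{proof}

\begin{thm}\label{thmmatch}
Let $K,K'$ be matched geometric complexes on $\Co,C'^{\circ}$. Then there are integers $n_a$ and matched pairs $(P_a,P_a')$ of simple geometric perverse sheaves such that
\[
[K]=\sum_a n_a[P_a]\qquad\text{and}\qquad [K']=\sum_a n_a[P'_a]
\]
in the Grothendieck groups of conical complexes.
\end{thm}

\begin{proof}
We use induction on the dimension $k$ of the (closed) support $S$ of $K$, starting from $K=0$. Put $U=S_K$, and let $j\colon U\hookrightarrow S$ and $i\colon S\setminus U\hookrightarrow S$ be the inclusions. These sets are matched with their primed analogues, and so are the local systems $\ch^r(K)|_U$. By (c), the composition factors of these local systems form matched pairs $(\LL_a,\LL'_a)$, and
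\[
[j^*K]=\sum_a n_a[\LL_a[k]],\qquad [j'^*K']=\sum_a n_a[\LL'_a[k]]
\]
with the same integers $n_a$.

By Lemma \ref{lemreg}(iii), $\LL_a[k]$ is a simple constituent of a perverse cohomology sheaf of $j^*K$. Hence $P_a:=j_{!*}\LL_a[k]$ is simple and geometric. The same reasoning on $C'$ applies to $P_a':=j'_{!*}\LL'_a[k]$, and the two are matched by Lemma \ref{lemIC}. The triangles $j_!j^*\to\mathrm{id}\to i_*i^*\overset{+1}{\to}$ give
\[
[K]=\sum_a n_a[P_a]+[i_*i^*K]-\sum_a n_a[i_*i^*P_a],
\]
and likewise on $C'$. The complexes $i_*i^*K$ and $i_*i^*P_a$ are geometric, matched with their (geometric) primed analogues, and supported in dimension $<k$. So the induction hypothesis applies to them.
\end{proof}

\section{Homeomorphic cones (2): Consequences}\label{S5}

Theorem \ref{thmA} is the case $K=\CC_{\Co}$, $K'=\CC_{C'^{\circ}}$ of the following.

\begin{thm}\label{thme}
Matched geometric complexes satisfy $e(K)=e(K')$.
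\end{thm}

\begin{proof}
By Theorem \ref{thmmatch} and the additivity of $e$, we may assume that $K$ and $K'$ are simple perverse sheaves. The claim then follows from Proposition \ref{propHL} and (b).
\end{proof}

\begin{example}
Let $C$ be the Whitney umbrella $x^2=zy^2$, with any positive weights. The constituents of $\CC_{\Co}[2]$ are $\IC_{\Co}$, and $\LL_{-1}[1]$ on the $z$-axis. They contribute $2$ and $0$ to $\chi(Y)=2$. This shows why \eqref{defe} involves monodromy: for weighted cones, the ranks of the stalks are not enough.
\end{example}

\begin{prop}\label{propb01}
The numbers $b_0(Y)$ and $b_1(Y)$ depend only on the homeomorphism type of $(C,0)$.
\end{prop}

\begin{proof}
We have $b_0(Y)=b_0(\Co)$. The kernel of $h\colon H^0(Y)\to H^2(Y)$ is spanned by the isolated points of $Y$, which correspond to the connected components of $\Co$ of real dimension $2$. If there are $r$ of these, \eqref{gysin} gives $b_1(Y)=b_1(\Co)-r$.
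\end{proof}

For Section \ref{S7} we need a version for constructible functions. Write $\hat Z\subset C$ for the cone over a closed subvariety $Z\subset Y$.

\begin{cor}\label{corfun}
Let $\alpha=\sum a_Z\mathbf{1}_Z$ and $\alpha'=\sum a'_{Z'}\mathbf{1}_{Z'}$ be constructible functions on $Y$ and $Y'$, written in terms of distinct irreducible closed subvarieties with nonzero coefficients. Suppose that their pullbacks to $\Co,C'^{\circ}$ correspond under $\phi$ near $0$. Then there is a bijection $Z\mapsto Z'$ with $a_Z=a'_{Z'}$ and $\phi(\hat Z,0)=(\hat Z',0)$. In particular, $\int_Y\alpha\,d\chi=\int_{Y'}\alpha'\,d\chi$.
\end{cor}

\begin{proof}
The cones over the closures of $\{\alpha\neq0\}$ and $\{\alpha'\neq0\}$ are matched. An irreducible cone is irreducible as a germ, since its smooth locus meets each $B_\epsilon$ in a connected set. A homeomorphism of analytic germs takes irreducible components to irreducible components \cite[Lemma A.8]{GL}. So each component $Z$ of the first closure is matched with a component $Z'$ of the second. The coefficients $a_Z,a'_{Z'}$ are the values of $\alpha,\alpha'$ on dense open subsets of $Z,Z'$, hence are equal. Subtract these terms and repeat. The last assertion follows by applying Theorem \ref{thmA} to each $\hat Z$.
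\end{proof}

\section{Homeomorphic cones (3): Examples}\label{S6}

The examples rest on the fact that the link of a line, inside the link of a larger variety, can forget the homology class of the line. Write $p_Y(t)=\sum b_k(Y)t^k$.

Let $\Sigma$ be the cone of complex $4\times4$ matrices of rank $\leq1$, with base $W=\PP^3\times\PP^3$. In terms of matrix units, consider the planes
\[
A=\langle E_{11},E_{12}\rangle,\qquad B=\langle E_{33},E_{34}\rangle,\qquad B'=\langle E_{33},E_{43}\rangle
\]
in $\Sigma$. The lines $\PP A$ and $\PP B$ are homologous in $W$, whereas $\PP A$ and $\PP B'$ form a basis of $H_2(W)$. Let $\lambda\colon A\oplus B\to A\oplus B'$ be the identity on $A$ and transposition on $B$.

\begin{lem}\label{lemiso}
There is a bi-Lipschitz homeomorphism $\Psi\colon\Sigma\to\Sigma$ which agrees with $\lambda$ on $A\cup B$.
\end{lem}

\begin{proof}
The matrices of norm one in $\Sigma$ form a manifold $L\cong(S^7\times S^7)/S^1$ of dimension $13$, with $\pi_1(L)=\pi_3(L)=0$. The inclusion and $\lambda$ give two embeddings of $L\cap(A\cup B)=S^3\sqcup S^3$ in $L$, and these are therefore homotopic. Since $13\geq 2\cdot3+2$, they are isotopic by general position. By isotopy extension \cite[Ch.~8]{Hi}, they differ by a diffeomorphism $\psi$ of $L$. Set $\Psi(rx)=r\psi(x)$ for $r\geq0$ and $x\in L$.
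\end{proof}

\begin{prop}\label{propex}
The standard cones $C=\Sigma\cup(A\oplus B)$ and $C'=\Sigma\cup(A\oplus B')$ are bi-Lipschitz homeomorphic, and their bases satisfy $p_Y-p_{Y'}=t^2+t^3$.
\end{prop}

\begin{proof}
An element $y=a+b$ of $A\oplus B$ is block diagonal, with singular values $|a|,|b|,0,0$. Hence $\Sigma\cap(A\oplus B)=A\cup B$, and
\[
\mathrm{dist}(y,\Sigma)=\min(|a|,|b|)=\mathrm{dist}(y,A\cup B).
\]
The same holds for $B'$. So $\Psi$ and $\lambda$ glue to a bijection $C\to C'$. Given $x\in\Sigma$ and $y\in A\oplus B$, there is a point $z\in A\cup B$ with $|y-z|\leq|x-y|$, and then $|x-z|\leq 2|x-y|$. Comparing the images of $x$ and $y$ with that of $z$ shows that the glued map is Lipschitz. By symmetry, so is its inverse.

Each base is the union of $W$ and a $\PP^3$ along two disjoint lines. The Mayer--Vietoris sequences for $Y$ and $Y'$ differ only in the restriction map $H^2(W)\oplus H^2(\PP^3)\to\QQ^2$. This has rank $1$ for $Y$ and rank $2$ for $Y'$, so $(b_2,b_3)$ equals $(2,1)$ and $(1,0)$ respectively.
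\end{proof}

\begin{proof}[Proof of Corollary \ref{corLip}]
By \cite{Sa1}, outer bi-Lipschitz equivalent analytic germs have homeomorphic tangent cones, with vertex going to vertex. So the positive statements follow from Theorem \ref{thmA} and Proposition \ref{propb01}. The base of $C\times\CC$ is the projective cone over $Y$, with Poincar\'e polynomial $1+t^2p_Y$. Multiplying the cones of Proposition \ref{propex} by $\CC^j$ thus gives bi-Lipschitz equivalent cones whose bases differ in $b_{2j+2}$ and $b_{2j+3}$.
\end{proof}

To shift the discrepancy by odd amounts, and to make the examples irreducible, we use a standard pinching construction. Let $X$ be a cone in a positively graded vector space $V$. Let $V_1,V_2\subset V$ be graded subspaces with $V_1\cap V_2=0$, let $\iota\colon V_1\to V_2$ be a graded isomorphism, and let $Z\subset X\cap V_1$ be a subcone with $\iota Z\subset X$.

\begin{lem}\label{lempinch}
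The space obtained from $X$ by identifying each $z\in Z$ with $\iota z$ underlies a cone $X^{\#}$, which is irreducible if $X$ is. Denoting bases by $\PP(\cdot)$, there is an exact sequence
\begin{equation}\label{eqpinch}
\cdots\to H^k(\PP X^{\#})\to H^k(\PP X)\xrightarrow{\,i_1^*-i_2^*\,}H^k(\PP Z)\to H^{k+1}(\PP X^{\#})\to\cdots,
\end{equation}
where $i_1,i_2$ are the two embeddings of $\PP Z$ in $\PP X$.
\end{lem}

\begin{proof}
Let $R$ be the coordinate ring of $X$ and $I$ the ideal of $Z\cup\iota Z$. Let $R^{\#}\subset R$ be the graded subring of functions $s$ with $s(z)=s(\iota z)$ for all $z\in Z$. Using a graded linear map $V\to V_1$ which is the identity on $V_1$ and $\iota^{-1}$ on $V_2$, we see that $R^{\#}/I\cong\mathcal{O}(Z)$. Since $R/I\subset\mathcal{O}(Z)^{\oplus2}$ and $I\subset R^{\#}$, the ring $R$ is finite over $R^{\#}$. So $R^{\#}$ is finitely generated, by the Artin--Tate lemma.

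The finite surjection $X\to X^{\#}:=\mathrm{Spec}\,R^{\#}$ is a quotient map in the Euclidean topology. It is an isomorphism away from the zero locus of $I$, and on this locus it is the folding map $Z\cup\iota Z\to Z$. Finally, \eqref{eqpinch} is the Mayer--Vietoris sequence for gluing the disjoint subvarieties $i_1(\PP Z)$ and $i_2(\PP Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Sufficiency is Theorem \ref{thmA} together with Proposition \ref{propb01}. For necessity we construct, for each $k\geq2$, irreducible cones $C_k,C_k'$ and a homeomorphism $\phi_k\colon C_k\to C_k'$ preserving vertices, such that
\[
p_{\PP C_k}-p_{\PP C'_k}=t^k+t^{k+1}.
\]
This forces $a_k+a_{k+1}=0$ for all $k\geq2$, which is the assertion.

Let $C_2$ be $\Sigma$ pinched along a linear isomorphism $\iota\colon A\to B$, and let $C'_2$ be $\Sigma$ pinched along $\lambda\circ\iota\colon A\to B'$. The map $\Psi$ of Lemma \ref{lemiso} descends to a homeomorphism $\phi_2$. In degree $2$, the map $i_1^*-i_2^*$ of \eqref{eqpinch} is zero for $C_2$ and onto for $C'_2$. In other degrees it is zero for both. So the difference is $t^2+t^3$.

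Given $C_k\subset V$ and $C'_k\subset V'$, use Tietze's theorem to extend $\phi_k$ and $\phi_k^{-1}$ to continuous maps $F\colon V\to V'$ and $G\colon V'\to V$. Following Klee \cite{Kl}, let $H$ be the homeomorphism of $T=V\oplus V'$ given by $(x,y)\mapsto(x,y+F(x))$ followed by $(x,y)\mapsto(x-G(y),y)$. Then $H(x,0)=(0,\phi_k(x))$ for $x\in C_k$. Let $C_{k+1}$ be $T\oplus T$ with the copies of $C_k$ in the two summands identified, and define $C'_{k+1}$ in the same way from $C'_k$. The map $H\times H$ descends to a homeomorphism $\phi_{k+1}$.

The two embeddings of $\PP C_k$ in $\PP(T\oplus T)$ are homotopic, via $[x]\mapsto[x\cos\theta:x\sin\theta]$. So \eqref{eqpinch} gives $p_{\PP C_{k+1}}=p_{\PP(T\oplus T)}+t\,p_{\PP C_k}$, and likewise for $C'_{k+1}$. The difference is thus multiplied by $t$.
\end{proof}

\section{Degrees of hypersurfaces}\label{S7}

Let $f$ be a reduced form of degree $d$ with zero locus $Y\subset\PP^N$, and put $U=\PP^N\setminus Y$. We write $c_*$ for MacPherson's Chern class transformation \cite{Ma}, with values in $H_*(\PP^N)=\ZZ[h]/(h^{N+1})$, and set $c(U)=c_*(\mathbf{1}_U)$. The coefficient of $h^N$ will be denoted by $\int$, so that $\int c_*(\alpha)=\int_{\PP^N}\alpha\,d\chi$.

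We need two known identities. The first is a form of the formula of Parusi\'nski and Pragacz \cite{PP}:
\begin{equation}\label{eqPP}
c_*(\mu_f)=(1+dh)\,c(U)-(1+h)^{N+1}.
\end{equation}
To check it, take a log resolution $\rho$ which is an isomorphism over $U$, with $\rho^*Y=\sum N_iE_i$ and $E=\cup E_i$. Let $E_i^{\circ}$ be the part of $E_i$ lying on no other component. A'Campo's formula \cite{AC} gives $\mu_f+\mathbf{1}_Y=\rho_*(\sum N_i\mathbf{1}_{E_i^{\circ}})$. By \cite{Al1}, the classes $c_*(\mathbf{1}_{\rho^{-1}U})$ and $c_*(\mathbf{1}_{E_i^{\circ}})$ are the cap products of $c(T(-\log E))$ with the fundamental class and with $[E_i]$, respectively. Hence $c_*(\mu_f+\mathbf{1}_Y)=dh\cdot c(U)$, which is \eqref{eqPP}.

The second identity \cite{Al2,Hu} reads $c(U)=\sum_{i=0}^N m_i(-h)^i(1+h)^{N-i}$, where $m_0=1$ and the $m_i\geq0$ are the multidegrees of the gradient map of $f$. For every integer $r\geq2$ it gives
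\begin{equation}\label{eqpos}
(-1)^N\int\frac{c(U)}{1+rh}=\sum_{i=0}^N m_i(r-1)^{N-i}>0 .
\end{equation}

\begin{prop}\label{propcrit}
Let $f,g$ be reduced forms such that $(\CC^{N+1},V(f),0)$ and $(\CC^{N+1},V(g),0)$ are homeomorphic, with $f$ irreducible.

\textbf{\emph{(i)}} The functions $\mu_f$ and $\mu_g$ satisfy the hypothesis of Corollary \ref{corfun}. In particular, $c_*(\mu_f)$ and $c_*(\mu_g)$ have the same component of dimension $0$.

\textbf{\emph{(ii)}} If their components of positive dimension also agree, then $\deg f=\deg g$.
\end{prop}

\begin{proof}
(i) The first integral cohomology group of the germ of $\CC^{N+1}\setminus V(f)$ is free on the irreducible factors of $f$. So $g$ is irreducible too, and near $0$ the homeomorphism identifies the classes of $f/|f|$ and $g/|g|$ up to sign. It therefore lifts to the corresponding infinite cyclic coverings. The part of this covering over a small ball about $x\in V(f)$ is homotopy equivalent to the Milnor fiber at $x$. Passing to the limit over neighborhoods of $x$, we find that the Milnor fibers at corresponding points have isomorphic cohomology. For $x\neq0$, the Milnor fiber of $f$ at $x$ is homotopy equivalent to that of $Y$ at $[x]$. This proves (i).

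(ii) Use primes for the objects attached to $g$, and suppose that $d\neq d'$. By symmetry we may assume that $d'>d$, so $d'\geq2$. Theorem \ref{thmA} gives $\chi(U)=\chi(U')$. The Milnor fibers at $0$ are coverings of $U,U'$ of degrees $d,d'$, so $d\chi(U)=d'\chi(U')$ by the proof of (i). Thus $\chi(U)=\chi(U')=0$.

By (i) and the hypothesis, $c_*(\mu_f)=c_*(\mu_g)$. So $(1+dh)\,c(U)=(1+d'h)\,c(U')$ by \eqref{eqPP}, and
\[
\chi(U')=\int\frac{1+dh}{1+d'h}\,c(U)=\frac{d}{d'}\,\chi(U)+\Bigl(1-\frac{d}{d'}\Bigr)\int\frac{c(U)}{1+d'h}.
\]
The last integral must vanish, contradicting \eqref{eqpos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Proposition \ref{propcrit}(i) and Corollary \ref{corfun}, there is a bijection $Z\mapsto Z'$ between the Milnor strata of $f$ and $g$ which preserves the coefficients and the homeomorphism types of the cones. By Proposition \ref{propcrit}(ii), it suffices to show that $c_*(\mathbf{1}_Z)$ and $c_*(\mathbf{1}_{Z'})$ agree in positive dimensions.

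If $Z$ is linear, then $\hat Z'$ is a topological manifold. Hence $Z'$ is linear of the same dimension, by Prill's theorem \cite{Pr}. Otherwise $Z$ and $Z'$ are curves, and we need $\deg Z=\deg Z'$. This is proved in \cite{FFS}: by the integral Gysin sequence, the torsion subgroup of $H^2(\hat Z\setminus\{0\},\ZZ)$ has order $\deg Z$.
\end{proof}

\begin{example}\label{exTS}
Let $f=f_1+\cdots+f_k$ with $k\geq3$, where the $f_i$ involve disjoint sets of variables and each is a product of $d\geq2$ linear forms, not necessarily distinct. The critical locus of $f$ has codimension $\geq3$, so $f$ is irreducible. On this locus, the Thom--Sebastiani theorem expresses $\mu_f$, up to sign, as a product of functions which are constant on the open flats of the arrangements $V(f_i)$. Hence all Milnor strata are linear, and every reduced form with the same embedded topological type as $f$ has degree $d$.

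For instance, take $f=\sum_{i=1}^k x_i^{a_i}y_i^{d-a_i}$ with $d\geq3$ and $0<a_i<d$. Its Milnor fiber has Euler characteristic $0$ and its singular locus has affine dimension $k$, so neither of the earlier criteria recalled in the introduction applies.
\end{example}

\end{document}
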